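\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\P{\mathbf{P}}
\def\w{\mathsf{w}}
\def\K{\mathsf{K}}
\def\Rad{\mathsf{R}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\bE{\mathbb{E}}
\def\bD{\mathbb{D}}
\def\lv{\langle v\rangle}
\def\sm{\sqrt{\mu}}
\def\ddt{\frac{\d}{\d t}}

\begin{document}
\title[From VMB to VML]{The Landau approximation of the Vlasov-Maxwell-Boltzmann system for screened Coulomb interactions: global solutions and the optimal rate}
\author{Claude}
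\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Vlasov-Maxwell-Landau system with Coulomb potential from the two-species Vlasov-Maxwell-Boltzmann system, near a Maxwellian on the torus. For the Born cross section of the screened Coulomb potential, the error is $O(1/\ln\Lambda)$, where $\ln\Lambda$ is the Coulomb logarithm. The estimate is uniform in time and in the Knudsen number, and its order cannot be improved. It follows from a global existence and stability theorem for a class of kernels described by a finite measure in the momentum transfer. The class contains cutoff and non-cutoff kernels and the Landau operator, and the constants depend only on two bounds for the mass of the measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The scaled VMB system}
Consider a plasma of two species with equal masses and opposite charges. Its number densities $F_\pm(t,x,v)\ge0$ and its electromagnetic field $(E,B)(t,x)$, with $x\in\mathbb T^3$ and $v\in\R^3$, solve the Vlasov-Maxwell-Boltzmann (VMB) system
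\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\partial_tF_\pm+\tfrac1\eps v\cdot\nabla_xF_\pm\pm\big(E+\tfrac1\eps v\times B\big)\cdot\nabla_vF_\pm=\tfrac1{\eps^2}Q(F_++F_-,F_\pm),\\
&\partial_tE-\curl B=-\tfrac1{\eps^2}\textstyle\int v(F_+-F_-)\,\d v,\qquad \partial_tB+\curl E=0,\\
&\dv E=\tfrac1\eps\textstyle\int(F_+-F_-)\,\d v,\qquad \dv B=0.
\end{aligned}\right.
\end{equation}
We use the diffusive scaling of \cite{ASR}, with Knudsen number $\eps\in(0,1]$. The value $\eps=1$ gives the unscaled system. The collision operator is
\[
Q(F,G)(v)=\int_{\R^3\times\mathbb S^2}\mathbf B(v-v_*,\sigma)\{F(v_*')G(v')-F(v_*)G(v)\}\,\d\sigma\,\d v_*,
\]
where $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$.

\subsubsection{Born kernels}
In the Born approximation the cross section is proportional to the squared Fourier transform of the potential, evaluated at the momentum transfer. We therefore take
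\begin{equation}\label{Born}
\mathbf B(v-v_*,\sigma)=|v-v_*|\,W(|v'-v|),\qquad W\ge0 .
\end{equation}
Write $v'=v+r\omega$ and $v_*'=v_*-r\omega$, with $r>0$ and $\omega\in\mathbb S^2$. Conservation of energy means $(v_*-v)\cdot\omega=r$, and $\mathbf B\,\d\sigma=4rW(r)\,\d\omega$ on the hemisphere $(v_*-v)\cdot\omega>0$. Let $\bar r=\min\{r,1\}$, and let $\Rad F(\omega,p)$ be the integral of $F$ over the plane $\{v\cdot\omega=p\}$. We obtain the Carleman type representation
\begin{equation}\label{Qnu}
Q=Q^\nu:=\int_{[0,\infty)}Q_r\,\nu(\d r),\qquad \nu(\d r)=4r\bar r^2W(r)\,\d r,
\end{equation}
\begin{equation}\label{Qr}
Q_r(F,G)(v)=\frac1{\bar r^2}\int_{\mathbb S^2}\big\{\Rad F(\omega,v\cdot\omega)\,G(v+r\omega)-\Rad F(\omega,v\cdot\omega+r)\,G(v)\big\}\,\d\omega .
\end{equation}
As $r\to0$, $Q_r$ tends to the Landau operator with Coulomb potential,
\[
Q_0(F,G)=\frac\pi2\nabla_v\cdot\int_{\R^3}\frac{\Pi(v-v_*)}{|v-v_*|}\{F(v_*)\nabla G(v)-G(v)\nabla F(v_*)\}\,\d v_*,
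\]
where $\Pi(y)$ is the projection on $y^\perp$. We allow in \eqref{Qnu} any nonnegative Borel measure in the class
\[
\mathcal N_M=\{\nu:\ \nu([0,1])\ge M^{-1},\ \ \nu([0,\infty))\le M\},\qquad M\ge1 .
\]
For the Dirac mass $\nu=\delta_{\{0\}}$, \eqref{VMB} is the Vlasov-Maxwell-Landau (VML) system.

\subsubsection{The screened Coulomb case}
The Debye-Yukawa potential gives, after division by the Coulomb logarithm,
\begin{equation}\label{Yukawa}
W_\Lambda(r)=\frac1{4\ln\Lambda}\,\frac1{(r^2+\Lambda^{-2})^2},\qquad\Lambda\ge3 .
\end{equation}
Here $\Lambda$ is the Debye length in units of the thermal de Broglie wavelength. Since $r=|v-v_*|\sin\frac\theta2$, where $\theta$ is the deviation angle, this is Rutherford's kernel $|v-v_*|^{-3}\sin^{-4}\frac\theta2$ up to a constant when $r\gg\Lambda^{-1}$. Direct integration shows that the corresponding measure $\nu_\Lambda$ lies in $\mathcal N_2$ and satisfies
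\begin{equation}\label{mass}
\nu_\Lambda([0,\infty))=1+\frac{\ln(1+\Lambda^{-2})}{2\ln\Lambda},\qquad\int\bar r^2\,\d\nu_\Lambda\le\frac1{\ln\Lambda}.
\end{equation}
Other examples of \eqref{Born} are the weak-coupling kernels $h^{-4}W(r/h)$ of \cite{BP,HLP}, and the non-cutoff kernels $W=r^{-2-2s}$, $0<s<1$.

\subsection{Grazing limits of Boltzmann type equations}
Landau \cite{Landau} obtained his operator from Rutherford scattering by keeping the leading term in $\ln\Lambda$. At the level of operators this was made precise in \cite{DLD,Desv}. At the level of solutions there are two types of results.

The first type gives convergence of weak solutions by compactness. Villani \cite{Villani} treated the homogeneous equation. Alexandre and Villani \cite{AV} treated renormalized solutions of the inhomogeneous equation on finite time intervals, without a rate.

The second type gives error estimates. For the Coulomb case, homogeneous or local in time, see \cite{Godinho,HeYang}. The closest work to ours is that of He and Zhou \cite{HZ}. For one species without fields, and Rutherford's kernel truncated at a small angle, they proved a global in time error estimate of logarithmic order near a Maxwellian on the torus. They proposed the two-species system with an electrostatic field as the next problem. Other global grazing limits without fields are in \cite{DHYZ,YZ}.

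The two systems with Maxwell's equations have been studied separately. Global solutions of VMB near Maxwellians were constructed by Guo \cite{Guo03} for hard spheres, and in \cite{DLYZ13,DLYZ17,CDL} for soft potentials. For VML see \cite{Duan,Wang,CDL}. Estimates uniform in $\eps$ are in \cite{JLuo,JLei,XZGW} for VMB and in \cite{LeiJ} for VML. In these works the kernel is fixed, and the constants depend on its total cross section or on its angular singularity. To our knowledge, the passage from VMB to VML has not been justified before.

The purpose of this paper is to prove this limit for the kernel \eqref{Yukawa}, with the optimal rate, uniformly in $t\ge0$ and $\eps\in(0,1]$.

\subsubsection{The perturbed system}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F_\pm=\mu+\eps\sm f_\pm$. Put
\[
f=[f_+,f_-],\qquad q=\operatorname{diag}(1,-1),\qquad \mathbf m=[\sm,\sm],\qquad Z=\nabla_v-\tfrac v2,\qquad \K=\eps E+v\times B .
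\]
For scalar functions let $\Gamma(f_1,f_2)=\mu^{-1/2}Q(\sm f_1,\sm f_2)$. For pairs let $\Gamma(f,h)_\pm=\Gamma(f_++f_-,h_\pm)$ and $Lf=-\Gamma(\mathbf m,f)-\Gamma(f,\mathbf m)$. Then $U=(f,E,B)$ solves
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\partial_tf+\tfrac1\eps v\cdot\nabla_xf+\tfrac1\eps q\K\cdot Zf+\tfrac1{\eps^2}Lf=\tfrac1\eps(E\cdot v)q\mathbf m+\tfrac1\eps\Gamma(f,f),\\
&\partial_tE-\curl B=-j,\qquad\partial_tB+\curl E=0,\qquad\dv E=\mathfrak n,\qquad\dv B=0,
\end{aligned}\right.
\end{equation}
with $j=\frac1\eps\int v\sm(f_+-f_-)\,\d v$ and $\mathfrak n=\int\sm(f_+-f_-)\,\d v$. Let $\P$ be the orthogonal projection in $L^2_v$ on the span of $[\sm,0]$, $[0,\sm]$, $v_i\mathbf m$ and $|v|^2\mathbf m$. We write
\[
g=\{\mathbf I-\P\}f .
\]
The functions $Lf=Lg$ and $\Gamma(f,f)$ are orthogonal to this span. We impose the following conditions at $t=0$. The conservation laws propagate them:
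\begin{equation}\label{cons}
\begin{gathered}
\iint\sm f_\pm=0,\qquad\int B=0,\qquad\iint v\sm(f_++f_-)+\int E\times B=0,\\
\iint|v|^2\sm(f_++f_-)+\eps\int(|E|^2+|B|^2)=0 .
\end{gathered}
\end{equation}

\subsection{Notations}
\begin{itemize}
\item $|\cdot|_2$ is the norm of $L^2_v$, and $\|\cdot\|$ that of $L^2_{x,v}$ or $L^2_x$. The norm and product of $H^k_xL^2_v$ or $H^k_x$ are $\|\cdot\|_k$ and $(\cdot,\cdot)_k$. Also $\lv=(1+|v|^2)^{1/2}$.
\item $f_{\alpha\beta}=\partial_x^\alpha Z^\beta f$. Since $Z^\beta f=\mu^{-1/2}\partial_v^\beta(\sm f)$ and $Q$ commutes with translations, $Z^\beta$ obeys the Leibniz rule on $\Gamma$.
\item The dissipation norm is
\[
|f|_D^2=|\lv^{-1/2}f|_2^2+\int_{[0,1]}[f]_r^2\,\nu(\d r),\qquad
[f]_r^2=\iint e^{-(v\cdot\omega)^2}\frac{|f(v+r\omega)-f(v)|^2}{r^2}\,\d\omega\,\d v .
\]
At $r=0$, difference quotients are read as derivatives. We have $|f|_D\lesssim|f|_{H^1}$, and bounded Lipschitz functions are multipliers for $|\cdot|_D$.
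\item $|f|_X=|\lv^3f|_{H^2_v}$. We write $\|f\|_D$, $\|f\|_{H^kD}$, $\|f\|_{L^\infty X}$ for the norms of $L^2_xD$, $H^k_xD$, $L^\infty_xX$, and so on.
\item Unless otherwise stated, constants depend only on the numbers $N,M,\lambda_*$ of Theorem \ref{T1}. They do not depend on $t$, $\eps$ or $\nu\in\mathcal N_M$.
\end{itemize}

\subsection{The structure}
Section 2 states the results and explains the method. The uniform estimates are proved in Section 3. Section 4 compares solutions with different kernels and completes the proofs. The Appendix contains the estimates on the collision operator and on the macroscopic part.

\section{Main results}

\subsection{Global solutions}
The energy and dissipation rate functionals without weight are
\[
\cE_k=\|f\|_k^2+\|(E,B)\|_k^2,\qquad
\cD_k=\tfrac1{\eps^2}\|g\|_{H^kD}^2+\|\P f\|_k^2+\|(E,B)\|_{k-1}^2 .
\]
For a small $\lambda_0>0$ and a large $A$, fixed in Lemma \ref{Lweight}, let
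\[
\tau=(1+t)^{-3/2},\quad \w=e^{\lambda_0(1+(1+t)^{-1/2})|v|^2},\quad z=(A+|v|^2)^{1/2},\quad\varrho=z^{-1}+\tau^{1/2}z^{1/2}.
\]
For $n=|\alpha|+|\beta|\le N$, the time-velocity weight is
\begin{equation}\label{weight}
w_{\alpha\beta}=\kappa_n\,z^{(N+9)(N+1-n)}\varrho^{|\beta|}\,\w,\qquad\kappa_N=\tau^{1/2},\quad\kappa_n=1\ \ (n<N).
\end{equation}
With $u_{\alpha\beta}=w_{\alpha\beta}f_{\alpha\beta}$, set
\[
\bE=\eps^2\sum_{n\le N}\|u_{\alpha\beta}\|^2,\qquad
\bD=\sum_{n\le N}\bD_{\alpha\beta},\qquad
\bD_{\alpha\beta}=\|u_{\alpha\beta}\|_D^2+\eps^2\tau\|\lv u_{\alpha\beta}\|^2 .
\]
By a solution we mean a classical solution of \eqref{pert} for which $\cE_N+\bE$ is locally bounded in time.

\begin{theorem}\label{T1}
Let $N\ge10$, $M\ge1$ and $0<\lambda_*<\frac14$. There are $\delta_0,\delta_1,C>0$, depending only on these numbers, with the following property. Assume that
\begin{itemize}
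\item $0<\eps\le1$ and $\nu\in\mathcal N_M$;
\item the data $(f_0,E_0,B_0)$ satisfy \eqref{cons}, the two Gauss laws, and $F_{0,\pm}=\mu+\eps\sm f_{0,\pm}\ge0$;
\item $Y_0:=\sum_{|\alpha|+|\beta|\le N}\|e^{\lambda_*|v|^2}\partial_x^\alpha\partial_v^\beta f_0\|+\|(E_0,B_0)\|_N\le\delta_0$.
\end{itemize}
Then \eqref{pert} has a global solution $U^\nu$ with $F_\pm\ge0$, and
\begin{equation}\label{T1a}
\sup_{t\ge0}(\cE_N+\bE)+\frac1{\eps^2}\int_0^\infty\|\lv^{-1/2}g\|_N^2\,\d t\le CY_0^2,\qquad\cE_3(t)\le CY_0^2(1+t)^{3-N}.
\end{equation}
It is the only solution with $\sup_t(\cE_N+\bE)\le\delta_1^2$.
\end{theorem}

\subsection{The limit}
We measure the distance between two kernels by
\[
d(\nu_1,\nu_2)=\big|(\nu_1-\nu_2)([0,\infty))\big|+\int\bar r^2\,\d|\nu_1-\nu_2| .
\]
Let $U^\Lambda$ be the solution of VMB with kernel \eqref{Yukawa}, and let $U^L$ be the solution of VML, both given by Theorem \ref{T1} with $M=2$.

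\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, the solutions with the same data and with kernels $\nu_1,\nu_2\in\mathcal N_M$ satisfy
\[
\sup_{t\ge0}\|U^{\nu_1}(t)-U^{\nu_2}(t)\|\le CY_0\,d(\nu_1,\nu_2).
\]
In particular, for all $\Lambda\ge3$ and $\eps\in(0,1]$,
\begin{equation}\label{rate}
\sup_{t\ge0}\|U^\Lambda(t)-U^L(t)\|\le\frac{CY_0}{\ln\Lambda}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Fix $\eps$. Assume in addition that $F_{0,-}>0$ and that $F_{0,+}$ vanishes on a nonempty open subset of $\mathbb T^3\times\R^3$. Then
\[
\liminf_{\Lambda\to\infty}\ \ln\Lambda\sup_{0\le t\le1}\|U^\Lambda(t)-U^L(t)\|>0 .
\]
Such data exist with $Y_0$ arbitrarily small.
\end{theorem}

No relation between $\eps$ and $\Lambda$ is needed in \eqref{rate}, so the Landau approximation stays valid in the fluid regime. For the weak-coupling kernels, with $4\int r^3W\,\d r=1$ and $\int r^5W\,\d r<\infty$, Theorem \ref{T2} gives the rate $O(h^2)$. Our screening acts on the momentum transfer. The truncation in the angle used in \cite{HZ} is not of the form \eqref{Born} and is not covered.

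\subsection{The idea and the outline of the proof}

\subsubsection{The difficulties}
A space derivative falling on the magnetic force produces $\frac1\eps v\times\partial_xB\cdot\nabla_vf$. This term is singular in $\eps$, grows in $v$, and contains a velocity derivative. The Landau and non-cutoff theories control the derivative by the smoothing of $L$. For the kernel \eqref{Yukawa}, however, $L$ is a bounded operator. The cutoff theory does not apply uniformly either, since the total cross section is of order $\Lambda^2/\ln\Lambda$. Finally, the highest derivatives of $(E,B)$ are not dissipated.

\subsubsection{The collision operator}
By \eqref{Qnu}, all quadratic forms are linear in $\nu$. It is enough to estimate them for one jump length $r$, uniformly in $r$. The main new estimate is Lemma \ref{Lchain}, which replaces a jump with a large change of energy by a chain of jumps of the same length with small changes of energy. It gives a trilinear bound in exactly the norm that $L$ dissipates. That norm controls $|\lv^{-1/2}f|_2$ for every $\nu\in\mathcal N_M$. Thus the damping is at least that of a cutoff soft potential with exponent $\gamma=-1$.

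\subsubsection{The weights}
A weight that decreases in time gives the extra dissipation $\eps^2\tau\|\lv u\|^2$, as in \cite{DYZ,Duan}. We take two devices from Jiang and Lei \cite{JLei}. The first is to combine the two dissipations, for $\gamma\ge-1$, through
\begin{equation}\label{key}
\eps\tau^{1/2}\lv^{1/2}\le\lv^{-1}+\eps^2\tau\lv^2,
\end{equation}
and to give each velocity derivative a matching factor in $t$ and $v$; compare also \cite{DLYZ17}. The second is to multiply a weighted estimate by $\eps^2$ in order to absorb its macroscopic part. We do this at every order. The two terms in $\varrho$ let one family of weights serve for both the force and the collision terms. Powers of $z$ that decrease with the number of derivatives go back to \cite{Guo12}, and the time factor at top order to \cite{Duan}.

\subsubsection{The limit}
The difference of two solutions is estimated in $L^2$, with Gronwall coefficients that are integrable in time. The consistency error contains $\eps^{-2}(L^{\nu_1}-L^{\nu_2})g$. It is controlled uniformly in $\eps$ because several weighted velocity derivatives of $g$ are $O(\eps)$ in $L^2_t$.

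\section{The uniform estimates}

Since $z^{-1}\le\varrho\le2z^{1/2}$, the weights satisfy
\begin{equation}\label{wcomp}
\kappa_n\lv^9\w\lesssim w_{\alpha\beta},\qquad
\lv^9w_{\alpha\beta}\lesssim\kappa_nw_{\alpha'\beta'}\quad\text{if }|\alpha'|+|\beta'|<n=|\alpha|+|\beta| .
\end{equation}
Quotients of these weights have bounded logarithmic gradients, so the same comparisons hold inside $|\cdot|_D$.

Throughout this section $U$ is a solution on $[0,T]$ satisfying \eqref{cons} and

\smallskip
\noindent{\bf Assumption 1:}\quad $\sup_{0\le t\le T}(\cE_N+\bE)\le\delta^2$, where $\delta\le\delta_1$ and $\delta_1$ is small.
\smallskip

\noindent For each weight $w$ used below, Sobolev's inequality gives
\begin{equation}\label{Sob}
\|wf_{\alpha\beta}\|_{L^\infty X}\lesssim\sum_{|\alpha'|,|\beta'|\le2}\|\lv^5wf_{\alpha+\alpha',\beta+\beta'}\| .
\end{equation}
By \eqref{wcomp} it follows that
\begin{equation}\label{low}
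\|z^3\w f_{\alpha\beta}\|_{L^\infty X}\lesssim\min\{\delta/\eps,\ \bD^{1/2}\},\qquad|\alpha|+|\beta|\le N-5 .
\end{equation}

Identities of order less than $N-1$ are legitimate for every solution. Those of top order will be used only when $0\notin\operatorname{supp}\nu$, for the solutions of Lemma \ref{Llocal}.

\subsection{Lyapunov inequality for the energy functional $\cE_k$}
For $k\in\{3,N\}$ put
\[
G_k=\sum_{|\alpha|\le k/2}\|\partial_x^\alpha f\|_{L^\infty X}\,\|f\|_{H^kD},\qquad M_k=\tfrac1\eps\big|(q\K\cdot Zf,f)_k\big| .
\]
By \eqref{S1} and \eqref{tri0}, the norm of $\Gamma(f,f)$ in the dual of $H^k_xD$, for the product $(\cdot,\cdot)_k$, is $O(G_k)$.

\begin{lemma}\label{Lmacro}
There is a functional $I_k$ with $|I_k|\lesssim\cE_k$ such that
\[
\ddt I_k+c\big(\|\P f\|_k^2+\|(E,B)\|_{k-1}^2\big)\lesssim\tfrac1{\eps^2}\|g\|_{H^kD}^2+G_k^2+\delta^2\cD_k .
\]
\end{lemma}
The proof is given in Appendix \ref{Amacro}.

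\begin{proposition}
There is a functional $\widetilde\cE_k\sim\cE_k$ such that
\begin{equation}\label{Lyap}
\ddt\widetilde\cE_k+c\cD_k\lesssim G_k^2+M_k .
\end{equation}
\end{proposition}
\begin{proof}
The linear term in $E$ cancels with the current in Amp\`ere's law. Hence
\[
\tfrac12\ddt\cE_k+\tfrac1{\eps^2}(Lf,f)_k=-\tfrac1\eps(q\K\cdot Zf,f)_k+\tfrac1\eps(\Gamma(f,f),g)_k .
\]
Apply Lemma \ref{Lcoer} and Young's inequality, and add a small multiple of $I_k$.
\end{proof}

We shall use a cancellation in the magnetic term; compare \cite{JLuo}. For $b\in\R^3$ and any $h$, the function $q(v\times b)\cdot\nabla_v\P h$ is a combination of the $v_iq\mathbf m$. It is therefore orthogonal to the range of $\P$. Integrating by parts in $v$, we get
\begin{equation}\label{mag}
\big|(q(v\times b)\cdot\nabla_vf,\P h)_{L^2_v}\big|\lesssim|b|\,|\lv^{-1/2}g|_2\,|\P h|_2 .
\end{equation}

\subsection{The temporal decay estimate}

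\begin{proposition}\label{Pdecay}
Under Assumption 1, for every $\nu\in\mathcal N_M$,
\begin{equation}\label{decay}
\cE_3\lesssim\delta^2(1+t)^{3-N},\qquad\int_0^T\big(\|f\|_{H^3X}+\|f\|_{H^3X}^2+\cD_3^{1/2}\big)\,\d t\lesssim\delta .
\end{equation}
In particular $\|(E,B)\|_{W^{1,\infty}}\lesssim\delta\tau$.
\end{proposition}
\begin{proof}
We interpolate with
\[
|g|_X\lesssim|\lv^{-1/2}g|_2^{1/2}|\lv^{13/2}g|_{H^4}^{1/2},\qquad
\|(E,B)\|_3\lesssim\|(E,B)\|_2^{1/2}\|(E,B)\|_4^{1/2}.
\]
The first gives $\|g\|_{H^3X}\lesssim(\eps\cD_3^{1/2})^{1/2}(\delta/\eps)^{1/2}$, in which $\eps$ cancels. Thus
\begin{equation}\label{interp}
\|f\|_{H^3X}+\|\P f\|_3+\|(E,B)\|_3\lesssim\delta^{1/2}\cD_3^{1/4}.
\end{equation}
Also $\|f\|_{H^3X}\lesssim\delta/\eps$ and $\|g\|_{H^3D}\le\eps\cD_3^{1/2}$. Hence
\[
G_3\lesssim\|f\|_{H^3X}\big(\|\P f\|_3+\|g\|_{H^3D}\big)\lesssim\delta\cD_3^{1/2}.
\]
In the magnetic part of $M_3$, split the test function into $g+\P f$ and use \eqref{mag}. This gives
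\[
M_3\lesssim\|(E,B)\|_3\|f\|_{H^3X}\cD_3^{1/2}+\|B\|_3\cD_3\lesssim\delta\cD_3 .
\]
So \eqref{Lyap} becomes $\ddt\widetilde\cE_3+c\cD_3\le0$.

We now argue by interpolation, as in \cite{SG}. Let $\theta=\frac{N-3}{N-2}>\frac12$. Then
\begin{gather*}
\|(E,B)\|_3\lesssim\|(E,B)\|_2^\theta\|(E,B)\|_N^{1-\theta},\\
\|g\|_3\lesssim\|\lv^{-1/2}g\|_3^\theta\|\lv^{\frac{N-3}2}g\|_3^{1-\theta}\lesssim\eps^{2\theta-1}\cD_3^{\theta/2}\delta^{1-\theta}.
\end{gather*}
Therefore $\widetilde\cE_3\lesssim\delta^{2(1-\theta)}\cD_3^\theta$. Solving the resulting differential inequality gives the first bound in \eqref{decay}. Since $N-3>4$, multiplying $\ddt\widetilde\cE_3+c\cD_3\le0$ by $(1+t)^4$ gives $\int(1+t)^4\cD_3\,\d t\lesssim\delta^2$. The second bound follows from H\"older's inequality and \eqref{interp}.
\end{proof}

\subsection{The top-order energy estimate}

\begin{proposition}\label{Ptop}
Under Assumption 1, $\ddt\widetilde\cE_N+c\cD_N\lesssim\delta\bD$.
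\end{proposition}
\begin{proof}
By \eqref{low},
\[
G_N\lesssim\bD^{1/2}\|\P f\|_N+\tfrac\delta\eps\|g\|_{H^ND}\lesssim\delta(\bD+\cD_N)^{1/2}.
\]
For $M_N$, note from \eqref{wcomp} that
\[
\|\lv^{1/2}f\|_N^2+\|\lv^{3/2}Zf\|_{N-1}^2\lesssim\tau^{-1}\bD,\qquad\|\lv^{3/2}Zf\|_{N-2}^2\lesssim\bD .
\]
Let $|\alpha|\le N$. When no derivative falls on the fields,
\[
\tfrac1\eps\big|(q\K\cdot Z\partial_x^\alpha f,\partial_x^\alpha f)\big|=\tfrac12\big|(q(E\cdot v)\partial_x^\alpha f,\partial_x^\alpha f)\big|\lesssim\delta\bD .
\]
The commutators $C_E=[\partial_x^\alpha,E]\cdot Zf$ and $C_B=[\partial_x^\alpha,v\times B]\cdot\nabla_vf$ satisfy
\[
\|\lv^{1/2}(C_E,C_B)\|\lesssim\|\nabla(E,B)\|_{L^\infty}\|\lv^{3/2}Zf\|_{N-1}+\|(E,B)\|_N\|\lv^{3/2}Zf\|_{N-2}\lesssim\delta\bD^{1/2}.
\]
So $(qC_E,\partial_x^\alpha f)$ and $\frac1\eps(qC_B,\partial_x^\alpha g)$ are $O(\delta\bD^{1/2}\cD_N^{1/2})$. By \eqref{mag}, $\frac1\eps(qC_B,\partial_x^\alpha\P f)=O(\delta\cD_N)$. Insert these bounds in \eqref{Lyap}.
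\end{proof}

\subsection{The energy estimates with weight}

\begin{proposition}\label{Pweight}
Under Assumption 1 there is a functional $\widetilde\bE\sim\bE$ such that
\[
\ddt\widetilde\bE+c\bD\lesssim\cD_N+\tau\cE_N .
\]
\end{proposition}
\begin{proof}
Apply $\partial_x^\alpha Z^\beta$ to the first equation of \eqref{pert} and test with $\eps^2w^2f_{\alpha\beta}$. Here $w=w_{\alpha\beta}$, $u=u_{\alpha\beta}$ and $n=|\alpha|+|\beta|$. We have $\partial_tw\le-\frac{\lambda_0}2\tau|v|^2w$. Moreover $\|\P u\|\lesssim\|\lv^{-1/2}\partial_x^\alpha f\|\lesssim\cD_N^{1/2}$, by integration by parts in $v$. By \eqref{wcoer}, the time derivative and the term $Lf_{\alpha\beta}$ contribute at least
\[
\tfrac12\ddt\eps^2\|u\|^2+c\bD_{\alpha\beta}-C\cD_N .
\]
We estimate the other terms in turn.

{\bf Linear terms.} The commutator of $Z^\beta$ with $L$ consists of the terms $\Gamma(Z^{\beta-\beta'}\mathbf m,f_{\alpha\beta'})$ and $\Gamma(f_{\alpha\beta'},Z^{\beta-\beta'}\mathbf m)$ with $\beta'<\beta$. By \eqref{tri}, \eqref{S1} and \eqref{wcomp}, they contribute $O(\|u_{\alpha\beta'}\|_D\|u\|_D)$.

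The source $(E\cdot v)q\mathbf m$ contributes $O(\kappa_n\|\partial_x^\alpha E\|\|u\|_D)$, and $\kappa_n^2\|\partial_x^\alpha E\|^2\lesssim\cD_N+\tau\cE_N$.

The transport term leaves the commutators $f_{\alpha+e_i,\beta-e_i}$. Since $w=\varrho\,w_{\alpha+e_i,\beta-e_i}$, and $\eps\varrho\lesssim\lv^{-1}+\eps^2\tau\lv^2$ by \eqref{key}, they contribute at most
\[
C\iint\eps\varrho\,|u_{\alpha+e_i,\beta-e_i}|\,|u|\lesssim\bD_{\alpha+e_i,\beta-e_i}^{1/2}\bD_{\alpha\beta}^{1/2}.
\]

{\bf Force terms.} Since $w$ is radial,
\[
\eps\big|(q\K\cdot Zf_{\alpha\beta},w^2f_{\alpha\beta})\big|\lesssim\eps^2\|E\|_{L^\infty}\|\lv^{1/2}u\|^2\lesssim\delta\bD .
\]
The remaining terms are multiples of
\[
\partial_x^{\alpha_1}\K\cdot Zf_{\alpha-\alpha_1,\beta}\quad(|\alpha_1|\ge1),\qquad
(e_i\times\partial_x^{\alpha_1}B)\cdot Zf_{\alpha-\alpha_1,\beta-e_i}\quad(|\alpha_1|\ge0).
\]
The derivative of $f$ has order $n$ only when $|\alpha_1|=1$ in the first family or $\alpha_1=0$ in the second. In terms of the functions $u_{\alpha'\beta'}$, the coefficients in these two cases are bounded by
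\[
\eps|\nabla(E,B)|\lv\varrho^{-1}\lesssim\delta\eps\tau^{1/2}\lv^{1/2},\qquad\eps|B|\lesssim\delta\eps\tau .
\]
By \eqref{key} both contribute $O(\delta\bD)$.

In all other cases the derivative of $f$ has order less than $n$, and \eqref{wcomp} absorbs the factor $\lv^2$ that is needed. If $|\alpha_1|\le N-2$, put the field in $L^\infty_x$. If $|\alpha_1|\ge N-1$, put it in $L^2_x$. The derivative of $f$ then has order at most $2$ and is put in $L^\infty_x$, at a total order of at most $4<n$. These terms are also $O(\delta\bD)$.

{\bf Nonlinear collision term.} By \eqref{tri} and the symmetry of $\cS$, it suffices to bound
\[
\eps\int\cS(\w f_1\otimes wf_2)\,|u|_D\,\d x,
\]
where $f_i=f_{\alpha_i\beta_i}$ has order $n_i$, $\alpha_1+\alpha_2=\alpha$ and $\beta_1+\beta_2=\beta$. If $n_1\le N-5$, then \eqref{S1}, \eqref{low} and \eqref{wcomp} give the bound
\[
\eps\|\w f_1\|_{L^\infty X}\|wf_2\|_D\|u\|_D\lesssim\delta\bD .
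\]
Otherwise $n_2+4<n$, and \eqref{Sob} and \eqref{wcomp} give $\|wf_2\|_{L^\infty X}\lesssim\kappa_n\delta/\eps$. As $\kappa_n\|\w f_1\|_D\lesssim\bD^{1/2}$, the bound is again $O(\delta\bD)$.

Altogether,
\[
\ddt\eps^2\|u_{\alpha\beta}\|^2+c\bD_{\alpha\beta}\lesssim\sum_{|\alpha'|+|\beta'|\le N,\ |\beta'|<|\beta|}\bD_{\alpha'\beta'}+\cD_N+\tau\cE_N+\delta\bD .
\]
Multiply by $\eta^{|\beta|}$ with $\eta$ small, sum, and then take $\delta_1$ small.
\end{proof}

\subsection{The a priori estimates}

\begin{lemma}\label{Llocal}
Let $0\notin\operatorname{supp}\nu$. Nonnegative data with finite $\cE_N+\bE$ that satisfy the Gauss laws give a local solution with $F_\pm\ge0$, which continues as long as $\cE_N+\bE$ is bounded. This functional is continuous, $\bD$ is locally integrable, and the energy identities above hold.
\end{lemma}
\begin{proof}
Here constants may depend on $\nu$, $\eps$ and a bound for $t$. We have $|\cdot|_D\lesssim|\cdot|_2$. The gain and loss parts $\Gamma^\pm$ each satisfy \eqref{tri}, since no cancellation is needed in its proof when $r$ is bounded below. For $H=F/\sm$, iterate by
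\[
\big(\partial_t+\tfrac1\eps v\cdot\nabla_x+\tfrac1\eps q\K^i\cdot Z\big)H^{i+1}+\tfrac1{\eps^2}\Gamma^-(H^i,H^{i+1})=\tfrac1{\eps^2}\Gamma^+(H^i,H^i),
\]
and let $(E^{i+1},B^{i+1})$ solve Maxwell's evolution equations with the current of $H^i$. The characteristics are global, and $H^{i+1}\ge0$.

In the computation of Proposition \ref{Pweight}, the transport and force terms now have coefficients $O(\lv)$, with no smallness required. The term $\tau|v|^2$ absorbs them up to a constant. Thus $y_i=\sum\|w_{\alpha\beta}H^i_{\alpha\beta}\|^2+\|(E^i,B^i)\|_N^2$ satisfies
\[
y_{i+1}'+c\sum\|\lv w_{\alpha\beta}H_{\alpha\beta}^{i+1}\|^2\le C(y_i)(1+y_{i+1}).
\]
So the iterates are bounded on a short interval. The same estimate without derivatives and with the weight $\w$ shows that they contract. The continuity equation gives Gauss's law for the limit.

Each $u_{\alpha\beta}$ has $\lv u_{\alpha\beta}\in L^2_{t,x,v}$. It solves a transport equation along a measure preserving flow, with right-hand side in $\lv L^2_{t,x,v}$. Hence its squared norm is absolutely continuous and obeys the energy identity.
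\end{proof}

Let $0\notin\operatorname{supp}\nu$. Add a small multiple of Proposition \ref{Pweight} to Proposition \ref{Ptop}, and decrease $\delta_1$. We get a functional $\mathcal X\sim\cE_N+\bE$ with
\[
\ddt\mathcal X+c(\cD_N+\bD)\lesssim\tau\mathcal X .
\]
Since $\int_0^\infty\tau\,\d t=2$ and $\mathcal X(0)\lesssim Y_0^2$, Gronwall's lemma gives
\begin{equation}\label{apriori}
\sup_{0\le t\le T}(\cE_N+\bE)+\int_0^T(\cD_N+\bD)\,\d t\le C_0Y_0^2 .
\end{equation}
Choose $\delta_0$ with $C_0\delta_0^2\le\delta_1^2/2$. By continuity the solution is global, and Assumption 1 holds with $\delta=C_0^{1/2}Y_0$.

\subsection{The estimate on the microscopic part}
Define
\[
|f|_Y=\sum_{|\beta|\le5}|\lv^2\w Z^\beta f|_2,\qquad
\mathcal J[U]=\int_0^\infty\Big(\tfrac1{\eps^2}\|g\|_{L^2Y}^2+\|f\|_{L^\infty Y}^2\|f\|_{L^2Y}^2\Big)\,\d t .
\]

\begin{proposition}\label{Pmicro}
The global solutions just constructed satisfy $\mathcal J[U]\lesssim Y_0^2$.
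\end{proposition}
\begin{proof}
We have
\[
\eps^2\partial_tg+Lg=\eps\{\mathbf I-\P\}R+\eps\Gamma(f,f),\qquad R=-v\cdot\nabla_xf-q\K\cdot Zf+(E\cdot v)q\mathbf m .
\]
Let $w=z^3\w$ and $h_\beta=wZ^\beta g$ for $|\beta|\le5$. Apply $Z^\beta$ and test with $wh_\beta$. The operator $L$ is treated as in Proposition \ref{Pweight}, now with $\|\P h_\beta\|\lesssim\|g\|_D$.

The function $Z^\beta R$ involves at most six derivatives of $f$. So \eqref{wcomp} gives
\[
\|\lv^{1/2}wZ^\beta\{\mathbf I-\P\}R\|^2\lesssim\bD+\cD_N .
\]
By \eqref{tri} and \eqref{S1}, the nonlinear term contributes at most
\[
C\eps\sum_{|\beta_1|,|\beta_2|\le5}\|wZ^{\beta_1}f\|_{L^\infty X}\big(\|\P f\|+\|h_{\beta_2}\|_D\big)\|h_\beta\|_D
\lesssim\Big(\eps\delta\bD^{1/2}+\delta\sum_{|\beta_2|\le5}\|h_{\beta_2}\|_D\Big)\|h_\beta\|_D,
\]
where we used both bounds in \eqref{low}. Divide by $\eps^2$ and sum with coefficients $\eta^{|\beta|}$. For $\delta_1$ small,
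\[
\ddt\sum\eta^{|\beta|}\|h_\beta\|^2+\frac c{\eps^2}\sum\|h_\beta\|_D^2\lesssim\cD_N+\bD .
\]
With \eqref{apriori}, this bounds $\sup_t\|f\|_{L^2Y}^2$ and $\eps^{-2}\int\|g\|_{L^2Y}^2\,\d t$ by $CY_0^2$. Finally $\|f\|_{L^\infty Y}^2\lesssim\bD$.
\end{proof}

\section{Limit to the Vlasov-Maxwell-Landau system}

\subsection{The stability estimate}

\begin{proposition}\label{Pstab}
Let $U_1,U_2$ be global solutions with kernels $\nu_1,\nu_2\in\mathcal N_M$ and the same data. Assume that both satisfy \eqref{cons} and Assumption 1. Then
\[
\sup_t\|U_1-U_2\|^2\lesssim d(\nu_1,\nu_2)^2\,\mathcal J[U_2].
\]
In particular $U_1=U_2$ if $\nu_1=\nu_2$.
\end{proposition}
\begin{proof}
Write $V=U_1-U_2=(h,\tilde E,\tilde B)$, $h^\perp=\{\mathbf I-\P\}h$ and $\tilde\K=\K_1-\K_2$. Let $D$ be the norm associated with $\nu_1$. Then
\begin{multline*}
\partial_th+\tfrac1\eps v\cdot\nabla_xh+\tfrac1\eps q(\K_1\cdot Zh+\tilde\K\cdot Zf_2)+\tfrac1{\eps^2}L_1h\\
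=\tfrac1\eps(\tilde E\cdot v)q\mathbf m+\tfrac1\eps\{\Gamma_1(f_1,h)+\Gamma_1(h,f_2)\}+\tfrac1\eps S,
\end{multline*}
where $S=\frac1\eps(L_2-L_1)g_2+(\Gamma_1-\Gamma_2)(f_2,f_2)$. Both $S$ and the expression in braces are orthogonal to the range of $\P$. By Lemma \ref{Lcons},
\begin{equation}\label{res}
\int_0^\infty\|\lv^{1/2}\w S\|^2\,\d t\lesssim d(\nu_1,\nu_2)^2\mathcal J[U_2],
\end{equation}
and $S=0$ if $\nu_1=\nu_2$.

First test with $h$ and add the energy identity for $(\tilde E,\tilde B)$. Put $a=\|f_1\|_{L^\infty X}+\|f_2\|_{L^\infty X}$, so that $a\lesssim\delta/\eps$.
\begin{itemize}
\item The term with $\K_1$ is $O(\|E_1\|_{L^\infty}\|\lv^{1/2}h\|^2)=O(\delta\tau\|\w h\|_D^2)$.
\item By \eqref{mag}, the term with $\tilde\K$ is at most
\[
Ca\|V\|^2+Ca\|V\|\tfrac1\eps\|h^\perp\|_D+C\cD_3[U_2]^{1/2}\|V\|^2 .
\]
\item By \eqref{S1} and \eqref{tri0}, the nonlinear collision term is at most $Ca(\|V\|+\|h^\perp\|_D)\frac1\eps\|h^\perp\|_D$.
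\end{itemize}
Lemma \ref{Lcoer} and Young's inequality give
\begin{equation}\label{st1}
\ddt\|V\|^2\lesssim\big(a+a^2+\cD_3[U_2]^{1/2}\big)\|V\|^2+\delta\tau\|\w h\|_D^2+\|\lv^{1/2}S\|^2 .
\end{equation}

Next test with $\eps^2\tau\w^2h$. The time derivative and \eqref{wcoer} give the dissipation
\[
c\tau\|\w h\|_D^2+c\eps^2\tau^2\|\lv\w h\|^2,
\]
with an error $O(\tau\|V\|^2)$. The second dissipation term absorbs the term with $\K_1$. By \eqref{low} and \eqref{tri}, the term with $\tilde\K$ and the nonlinear collision term are $O(\delta\tau\|V\|\|\w h\|_D)$ and $O(\delta\tau\|\w h\|_D^2)$. The source in $\tilde E$ is $O(\tau\|V\|^2)$. Hence
\begin{equation}\label{st2}
\ddt\big(\eps^2\tau\|\w h\|^2\big)+c\tau\|\w h\|_D^2\lesssim\tau\|V\|^2+\|\lv^{1/2}\w S\|^2 .
\end{equation}
Add \eqref{st1} and \eqref{st2}, with $\delta_1$ small. By Proposition \ref{Pdecay}, the coefficient of $\|V\|^2$ has bounded integral in time. Gronwall's lemma and \eqref{res} complete the proof.
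\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Given $\nu\in\mathcal N_M$, let $\nu_i$ be its image under the map $r\mapsto\max\{r,1/i\}$. Then $\nu_i\in\mathcal N_M$, $0\notin\operatorname{supp}\nu_i$, and $d(\nu_i,\nu)\le2M/i^2$. The global solutions $U^{\nu_i}$ satisfy \eqref{apriori} and Proposition \ref{Pmicro}. By Proposition \ref{Pstab} they form a Cauchy sequence in $L^\infty_tL^2$.

By \eqref{apriori} and interpolation, the $f^{\nu_i}$ also converge in $H^2_xY$. Lemma \ref{Lcons} then allows us to pass to the limit in the equation. The limit $U^\nu$ has $F_\pm\ge0$. By lower semicontinuity it satisfies the first bound of \eqref{T1a} and $\mathcal J[U^\nu]\lesssim Y_0^2$. Its decay follows from Proposition \ref{Pdecay}.

Uniqueness and the first estimate of Theorem \ref{T2} follow from Proposition \ref{Pstab}. Finally, \eqref{mass} gives $d(\nu_\Lambda,\delta_{\{0\}})\lesssim1/\ln\Lambda$, which proves \eqref{rate}. \qed

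\subsection{Proof of Theorem \ref{T3}}
By \eqref{mass}, Lemma \ref{Lcons} and dominated convergence,
\[
\ln\Lambda\,(Q^{\nu_\Lambda}-Q_0)\longrightarrow Q^\sharp:=\int_0^\infty(Q_r-Q_0)\,\frac{\bar r^2}{r^3}\,\d r
\]
on functions in $\sm\,Y$.

Suppose that $\ln\Lambda\sup_{[0,1]}\|U^\Lambda-U^L\|\to0$ along a sequence. Subtract the equations \eqref{VMB} for $F_+^\Lambda$ and $F_+^L$, multiply by $\ln\Lambda$, and test with a smooth compactly supported function. Every term that contains a factor $U^\Lambda-U^L$ tends to zero; for the collision terms this is \eqref{weakQ}. We obtain
\[
Q^\sharp(F^L_++F^L_-,F^L_+)=0\qquad\text{for }0<t<1 .
\]
By interpolation, $U^L$ is continuous in time in the norms of Lemma \ref{Lcons}, taken with the fixed exponent $\lambda_0$. So this also holds at $t=0$.

Let $F=F_{0,+}+F_{0,-}>0$. On the open set where $F_{0,+}$ vanishes, $Q_0(F,F_{0,+})$ and the loss term of $Q_r(F,F_{0,+})$ are zero. There
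\[
Q^\sharp(F,F_{0,+})(x,v)=\int_0^\infty\!\!\int_{\mathbb S^2}\Rad F(x,\omega,v\cdot\omega)\,F_{0,+}(x,v+r\omega)\,\d\omega\,\frac{\d r}{r^3}>0,
\]
because $\int F_{0,+}(x,v)\,\d v\ge1-CY_0>0$ for $\delta_0$ small. This is a contradiction.

For an example take $E_0=B_0=0$, $F_{0,-}=\mu$ and $F_{0,+}=\mu(1-\chi(v-v_0))+\psi$. Here $0\le\chi\le1$ is a bump function equal to $1$ near the origin. The function $\psi$ is smooth, supported in the unit ball, and depends linearly on the five moments that it must restore in \eqref{cons}. Since $\lambda_*<\frac14$, we have $Y_0\to0$ as $|v_0|\to\infty$, and $F_{0,+}\ge0$ for $|v_0|$ large. \qed

\appendix
\section{Appendix}

In the first three subsections we argue for $r>0$ and Schwartz functions. All constants are independent of $r$. The case $r=0$ follows by letting $r\to0$, and general functions follow by density.

\subsection{Properties of the dissipation norm}

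\begin{lemma}\label{Lchain}
For $0<r\le1$,
\[
\iint\langle v\cdot\omega\rangle^{-6}|f(v+r\omega)-f(v)|^2\,\d\omega\,\d v\lesssim r^2[f]_r^2 .
\]
\end{lemma}
\begin{proof}
Let $v'=v+r\omega$, $\mathsf e=|v|^2$ and $s=v\cdot\omega+\frac r2$, so that $|v'|^2=\mathsf e+2rs$. The pair $(v,v')$ is determined up to a rotation by $(\mathsf e,s)$. Put
\[
\phi(\mathsf e,s)^2=\int_{SO(3)}|f(Ov')-f(Ov)|^2\,\d O .
\]
The image of $\d\omega\,\d v$ under $(\mathsf e,s)$ is $4\pi^2\,\d\mathsf e\,\d s$ on its range. For $k\ge1$, let $d_k$ be the integral of $\phi^2$ over $\{k-1<|s|\le k\}$. For each fixed $k$ we have $d_k\lesssim_kr^2[f]_r^2$. It suffices to prove $d_k\le k^3d_1$ for $k$ larger than an absolute constant, since $\sum k^{-6}k^3<\infty$.

Let $k-1<|s|\le k$, so that $|v|\ge k-2$. We construct points $v_0=v,v_1,\dots,v_k=v'$ with
\[
|v_{i+1}-v_i|=r,\qquad|v_i|^2=\mathsf e_i:=\mathsf e+2rsi/k .
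\]
These conditions prescribe the angle $\theta_i$ between $v_i$ and $v_{i+1}$ through
\[
4|v_i||v_{i+1}|\sin^2\tfrac{\theta_i}2=r^2-(|v_{i+1}|-|v_i|)^2 .
\]
All the radii are within $1$ of $|v|$, and $\big||v_{i+1}|-|v_i|\big|\le r/(|v|-1)$. Put $\theta=r/|v|$. For $k$ large, $0.9\,\theta\le\theta_i\le1.1\,\theta$, and the angle between $v$ and $v'$ is at most $1.1\,\theta$.

After two steps, every angle from $v$ in $[0.2\,\theta,1.8\,\theta]$ can be reached. Suppose this holds after $i$ steps. Going first to the angle $\theta_i$, we can reach every angle in $[0,2\theta_i]\supset[0,1.8\,\theta]$ after $i+1$ steps. So there is a chain whose endpoint has the same length as $v'$ and makes the same angle with $v$. A rotation about $v$ takes this endpoint to $v'$.

The pair $(v_i,v_{i+1})$ has parameters $(\mathsf e_i,s/k)$. The triangle inequality in $L^2(SO(3))$ gives
\[
\phi(\mathsf e,s)^2\le k\sum_{i<k}\phi(\mathsf e_i,s/k)^2 .
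\]
Each map $(\mathsf e,s)\mapsto(\mathsf e_i,s/k)$ is linear with Jacobian $1/k$, and $|s/k|\le1$. Integration gives $d_k\le k^3d_1$.
\end{proof}

Let $\d\Sigma_r=\boldsymbol\delta((v_*-v)\cdot\omega-r)\,\d v\,\d v_*\,\d\omega$, where $\boldsymbol\delta$ is the Dirac distribution. This measure is invariant under the two maps
\[
(v,v_*,\omega)\mapsto(v',v_*',-\omega),\qquad(v,v_*,\omega)\mapsto(v_*,v,-\omega).
\]
For a function $\Phi(v,v_*)$ put $\Delta\Phi=\Phi(v',v_*')-\Phi(v,v_*)$ and
\[
\cS(\Phi)^2=\iint\big(\bar r^{-2}|\Delta\Phi|^2+|\Phi|^2\big)\,\d\Sigma_r\,\nu(\d r).
\]
Write $f_1\otimes f_2=f_1(v_*)f_2(v)$. Then $\cS(f_1\otimes f_2)=\cS(f_2\otimes f_1)$, and the product rule gives
\begin{equation}\label{mult}
\cS(\chi\Phi)\lesssim\|\chi\|_{W^{1,\infty}(\R^6)}\cS(\Phi).
\end{equation}
Since $\mu\mu_*$ is invariant under collisions,
\begin{equation}\label{weak}
(\Gamma(f_1,f_2),h)=-\tfrac12\iint\bar r^{-2}\Delta(f_1\otimes f_2)\,\Delta(\sm\otimes h)\,\d\Sigma_r\,\nu(\d r).
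\end{equation}
For pairs, let $\Psi_{ab}[f]=\sm\otimes f_a+f_b\otimes\sm$ with $a,b\in\{+,-\}$. Then
\begin{equation}\label{weakL}
(Lf,h)=\tfrac14\sum_{a,b}\iint\bar r^{-2}\Delta\Psi_{ab}[f]\,\Delta\Psi_{ab}[h]\,\d\Sigma_r\,\nu(\d r).
\end{equation}

\begin{lemma}
It holds that
\begin{gather}
\cS(f_1\otimes f_2)\lesssim\min\{|f_1|_X|f_2|_D,\ |f_2|_X|f_1|_D\},\label{S1}\\
|(\Gamma(f_1,f_2),h)|\lesssim\cS(f_1\otimes f_2)\,|h|_D .\label{tri0}
\end{gather}
\end{lemma}
\begin{proof}
By the trace theorem, the integral of $|f_1|^2+|\nabla f_1|^2$ over the plane $\{v_*\cdot\omega=p\}$ is $O(\langle p\rangle^{-6}|f_1|_X^2)$. Also
\begin{equation}\label{sphere}
\int_{\mathbb S^2}\varphi(v\cdot\omega)\,\d\omega=\frac{2\pi}{|v|}\int_{-|v|}^{|v|}\varphi(p)\,\d p .
\end{equation}
Hence $\int|f_1\otimes f_2|^2\,\d\Sigma_r\lesssim|f_1|_X^2|\lv^{-1/2}f_2|_2^2$ for all $r$. By the invariance of $\d\Sigma_r$, this also bounds the difference term for $r>1$. For $r\le1$ write
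\[
\Delta(f_1\otimes f_2)=f_1(v_*')\{f_2(v')-f_2(v)\}+\{f_1(v_*')-f_1(v_*)\}f_2(v).
\]
Since $v_*'\cdot\omega=v\cdot\omega$, Lemma \ref{Lchain} bounds the first term. The trace bound for $\nabla f_1$ and \eqref{sphere} bound the second. This proves \eqref{S1}, and \eqref{tri0} follows from \eqref{weak}.
\end{proof}

\subsection{Coercivity of the linearized operator}

\begin{lemma}\label{Lcoer}
For all $\nu\in\mathcal N_M$, $(Lf,f)\gtrsim|\{\mathbf I-\P\}f|_D^2$.
\end{lemma}
\begin{proof}
Let $L_r\ge0$ be the operator associated with $Q_r$. By linearity in $\nu$, it suffices to prove
\begin{equation}\label{single}
(L_rf,f)\gtrsim|f|_{(r)}^2:=[f]_r^2+|\lv^{-1/2}f|_2^2\qquad\text{for }\P f=0,\ 0<r\le1 .
\end{equation}
We use a compactness argument, as in \cite{Guo02}, with $r$ allowed to vary.

Put $m(p)=(2\pi)^{-1/4}e^{-p^2/4}$ and $p=v\cdot\omega$. For scalar $f$ define
\begin{align*}
Tf(v,\omega)&=m(p)f(v+r\omega)-m(p+r)f(v),\\
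Jf(\omega,p)&=\frac{m(p)}{m(p+r)}\Rad(\sm f)(\omega,p+r)-\frac{m(p+r)}{m(p)}\Rad(\sm f)(\omega,p).
\end{align*}
Integrating the variables orthogonal to $\omega$ in \eqref{weakL}, we get
\begin{equation}\label{TJ}
r^2(L_rf,f)=\|Tf_+\|^2+\|Tf_-\|^2-\tfrac12\|J(f_++f_-)\|^2,
\end{equation}
with norms in $L^2(\d v\,\d\omega)$ and $L^2(\d p\,\d\omega)$.

{\bf Step 1: the operator $T$.} Expanding the square and using $(v,\omega)\mapsto(v',-\omega)$ gives
\[
\|Tf\|^2=\iint m(p)m(p+r)|f(v+r\omega)-f(v)|^2\,\d\omega\,\d v+2\int V_rf^2\,\d v,
\]
where, by \eqref{sphere},
\[
V_r(v)=\frac\pi{|v|}\int_{-|v|}^{|v|}\sum_\pm m(p\pm r)\{m(p\pm r)-m(p)\}\,\d p .
\]
The last integrand is even in $r$ and vanishes at $r=0$, so it is $O(r^2e^{-|p|})$. Its integral over $\R$ is $2(1-e^{-r^2/8})$. Therefore $|V_r|\lesssim r^2$, and $V_r\gtrsim r^2/|v|$ outside a fixed ball $B_R$ with $R\ge1$. Thus
\[
|f|_{(r)}^2\lesssim r^{-2}\|Tf\|^2+\int_{B_R}f^2 .
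\]
Let $\varphi=f/\sm$. Then $Tf=\sm\,m(p+r)\{\varphi(v+r\omega)-\varphi(v)\}$. Every $y$ with $|y|\le2R$ is a sum of $\lceil2R/r\rceil$ vectors of length $r$. Telescoping and averaging over rotations gives
\[
\int_{\mathbb S^2}\int_{B_R}|\varphi(v+|y|\omega)-\varphi(v)|^2\,\d v\,\d\omega\lesssim r^{-2}\|Tf\|^2 .
\]
Integrating in $|y|$ bounds the variance of $\varphi$ on $B_R$. With \eqref{TJ} we obtain, for pairs,
\begin{equation}\label{Garding}
|f|_{(r)}^2\lesssim(L_rf,f)+r^{-2}\|J(f_++f_-)\|^2+\Big|\int_{B_R}\frac f{\sm}\Big|^2 .
\end{equation}

{\bf Step 2: compactness of $J$.} Let $f_i$ be scalar, with $|f_i|_{(r_i)}\lesssim1$ and $\lv^{-1/2}f_i\rightharpoonup0$ in $L^2$. We claim that $r_i^{-1}\|Jf_i\|\to0$. Put $F_i=\sm f_i$. Then
\[
r_i^{-1}\|Jf_i\|\lesssim r_i^{-1}\|\Rad F_i(\omega,p+r_i)-\Rad F_i(\omega,p)\|+\|e^{|p|}\Rad F_i\| .
\]
Lemma \ref{Lchain} gives $\iint|F_i(v+r_i\omega)-F_i(v)|^2\lesssim r_i^2$. By Plancherel's theorem,
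\[
\int\big(1+\min\{r_i^{-2},|\xi|^2\}\big)|\widehat F_i|^2\,\d\xi\lesssim1 .
\]
Moreover $\widehat F_i\to0$ pointwise and boundedly. The Fourier slice theorem gives
\[
r_i^{-2}\|\Rad F_i(\omega,p+r_i)-\Rad F_i(\omega,p)\|^2+\|\Rad F_i\|^2\lesssim\int\frac{1+\min\{r_i^{-2},|\xi|^2\}}{|\xi|^2}|\widehat F_i|^2\,\d\xi .
\]
The right side tends to zero, as one sees by splitting at a large value of $|\xi|$. Since $\|e^{2|p|}\Rad F_i\|$ is bounded, $\|e^{|p|}\Rad F_i\|\to0$ as well. The claim follows.

{\bf Step 3: conclusion.} If \eqref{single} fails, there are $r_i$ and pairs $f_i$ with $\P f_i=0$, $|f_i|_{(r_i)}=1$ and $(L_{r_i}f_i,f_i)\to0$. We may assume $r_i\to r\in[0,1]$ and $\lv^{-1/2}f_i\rightharpoonup\lv^{-1/2}f$. Then $\P f=0$.

Let $\varphi$ be any mollification of $f/\sm$. Write $\partial^r_\omega\varphi=r^{-1}\{\varphi(\cdot+r\omega)-\varphi\}$, or $\omega\cdot\nabla\varphi$ if $r=0$. The measure $\d\Sigma_r$ is invariant under common translations of $v$ and $v_*$, and the mollifications of $f_i/\sm$ converge in $C^1_{\rm loc}$. So \eqref{weakL} gives
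\begin{equation}\label{inv}
\partial_\omega^r\varphi_a(v)=\partial_\omega^r\varphi_b(\tilde v)\qquad\text{whenever }v\cdot\omega=\tilde v\cdot\omega .
\end{equation}
Hence $\partial_\omega^r(e\cdot\nabla\varphi_a)=0$ for all $\omega\perp e$. If $r>0$, the vectors $r\omega$ with $\omega\perp e$ generate the group $e^\perp$. For every $r$, therefore, $e\cdot\nabla\varphi_a$ is constant along $e^\perp$.

Thus every $e$ is an eigenvector of the Hessian of $\varphi_a$. The Hessian is a multiple of the identity, and the multiple is constant by the symmetry of third derivatives. So $\varphi_a$ is a combination of $1$, $v$ and $|v|^2$. By \eqref{inv}, the coefficients of $v$ and $|v|^2$ do not depend on $a$. Removing the mollifier, we get $f=\P f=0$. Step 2 now shows that the right side of \eqref{Garding} tends to zero for $f_i$, a contradiction.
\end{proof}

\subsection{The estimates with weight}
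Let $k_N=(N+9)(N+1)+N$. We call $w$ admissible if $w=\w\,\pi(|v|^2)$, where $\pi(|v|^2)$ is a nonzero finite sum of powers $z^k$, $0\le k\le k_N$, with nonnegative coefficients. The weights $\w$, $z^3\w$ and $w_{\alpha\beta}$ are admissible.

\begin{lemma}\label{Lweight}
Let $\lambda_0\le\min\{\lambda_*/3,\,1/100\}$ be small, depending on $M$, and let $A=k_N^2/\lambda_0$. Every admissible weight satisfies
\begin{gather}
|(\Gamma(f_1,f_2),w^2h)|\lesssim\big\{\cS(\w f_1\otimes wf_2)+\cS(wf_1\otimes\w f_2)\big\}|wh|_D,\label{tri}\\
(Lf,w^2f)\ge c|wf|_D^2-C|\P(wf)|_2^2 .\label{wcoer}
\end{gather}
\end{lemma}
\begin{proof}
Regard $w$ as a function of $\mathsf e=|v|^2$, and let $\Omega=w(|v|^2+|v_*|^2)$. This function is invariant under collisions, so it commutes with $\Delta$. Put $y=\ln(\Omega/w(|v|^2))$. We have
\[
0\le(\ln\pi)'\le\lambda_0,\qquad|(\ln\pi)''|\le\frac{2\lambda_0}{A+\mathsf e}.
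\]
It follows that $0\le y\le3\lambda_0|v_*|^2$ and $|\nabla_{v,v_*}y|\le C\lambda_0\langle v_*\rangle^2$. Hence $\mu(v_*)^{1/4}(e^{\pm y}-1)$ is $O(\lambda_0)$ in $W^{1,\infty}$. By \eqref{mult} and \eqref{S1},
\begin{equation}\label{small}
\cS\big((e^{\pm y}-1)\sm\otimes u\big)\le C\lambda_0|u|_D,
\end{equation}
where $C$ depends only on $M$.

In \eqref{weak}, with $w^2h$ in place of $h$, write the integrand as
\[
\bar r^{-2}\Delta(\Omega\,f_1\otimes f_2)\,\Delta(e^{-y}\sm\otimes wh).
\]
The second factor is controlled by \eqref{small} and \eqref{S1}. For the first, $\Omega=\chi\,(\w\otimes w+w\otimes\w)$ with
\[
\chi=\frac{\pi(|v|^2+|v_*|^2)}{\pi(|v|^2)+\pi(|v_*|^2)} .
\]
This function is bounded and Lipschitz, so \eqref{mult} gives \eqref{tri}.

In \eqref{weakL}, with $h=w^2f$, multiply the first factor by $\Omega$ and the second by $\Omega^{-1}$. By \eqref{small} and the symmetry between $v$ and $v_*$, both $\Omega\Psi_{ab}[f]$ and $\Omega^{-1}\Psi_{ab}[w^2f]$ differ from $\Psi_{ab}[wf]$ by $O(\lambda_0|wf|_D)$ in the norm $\cS$. Thus
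\[
(Lf,w^2f)\ge(L(wf),wf)-C\lambda_0|wf|_D^2 .
\]
Lemma \ref{Lcoer} gives \eqref{wcoer} for $\lambda_0$ small.
\end{proof}

\subsection{Dependence on the kernel}

\begin{lemma}\label{Lcons}
Let $\Gamma_r$ be the operator associated with $Q_r$. For $r\ge0$,
\[
|\lv^{1/2}\w\,\Gamma_r(f_1,f_2)|_2\lesssim|f_1|_Y|f_2|_Y,\qquad
|\lv^{1/2}\w\,(\Gamma_r-\Gamma_0)(f_1,f_2)|_2\lesssim\bar r^2|f_1|_Y|f_2|_Y .
\]
Consequently $|\lv^{1/2}\w(\Gamma^{\nu_1}-\Gamma^{\nu_2})(f_1,f_2)|_2\lesssim d(\nu_1,\nu_2)|f_1|_Y|f_2|_Y$. For $\varphi\in C_c^\infty(\R^3)$ we also have
\begin{equation}\label{weakQ}
\Big|\int Q_r(\sm f_1,\sm f_2)\,\varphi\,\d v\Big|\le C_\varphi\min\{|f_1|_2|f_2|_Y,\ |f_1|_Y|f_2|_2\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $F=\sm f_1$ and $G=\sm f_2$. Let $H(r,v)$ be the integral in \eqref{Qr}, now defined for all $r\in\R$. It vanishes at $r=0$, and the change $\omega\mapsto-\omega$ shows that it is even in $r$.

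Write $\w\mu^{-1/2}=Ce^{\ell|v|^2}$. For $|\beta|\le4$ the trace theorem gives
\[
|\Rad(\partial^\beta F)(\omega,p)|\lesssim\langle p\rangle^{-1/2}e^{-\ell p^2}|f_1|_Y .
\]
Also $|v|^2\le|v+r\omega|^2+(v\cdot\omega)^2$. Therefore
\[
|\lv^{1/2}\w\mu^{-1/2}\partial_r^iH(r,\cdot)|_2\lesssim|f_1|_Y|f_2|_Y,\qquad0\le i\le4,\ r\in\R .
\]
The first two estimates follow from Taylor's formula and $Q_0=\frac12\partial_r^2H(0,\cdot)$. The third follows by integration in $r$.

For \eqref{weakQ}, the quantity $\bar r^2\int Q_r(F,G)\varphi\,\d v$ equals each of
\begin{gather*}
\int G(v)\int_{\mathbb S^2}\Rad F(\omega,v\cdot\omega+r)\{\varphi(v+r\omega)-\varphi(v)\}\,\d\omega\,\d v,\\
\int F(v_*)\int_{\mathbb S^2}\int_{y\cdot\omega=v_*\cdot\omega}G(y-r\omega)\{\varphi(y)-\varphi(y-r\omega)\}\,\d y\,\d\omega\,\d v_* .
\end{gather*}
The integrals over $\mathbb S^2$ are even in $r$ and vanish at $r=0$. Together with two derivatives in $r$, they are bounded by $C_\varphi|f_1|_Y$ and $C_\varphi|f_2|_Y$ respectively. Taylor's formula gives \eqref{weakQ}.
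\end{proof}

\subsection{The proof of Lemma \ref{Lmacro}}\label{Amacro}
We use the moment method of \cite{Guo03,DS}. Write
\[
\tfrac12\big((\P f)_++(\P f)_-\big)=\Big(\rho+\mathbf u\cdot v+\vartheta\,\frac{|v|^2-3}2\Big)\sm,\qquad
\tfrac12\big((\P f)_+-(\P f)_-\big)=\frac{\mathfrak n}2\sm .
\]
Let $\mathcal A$ and $\mathcal B$ be the moments of $\frac12(g_++g_-)$ against $(v\otimes v-\frac13|v|^2\mathrm{Id})\sm$ and $v(|v|^2-5)\sm$. Let $\mathcal C=\eps j/2$, which is also a moment of $g$. Put
\[
\mathfrak r=\tfrac1\eps\|g\|_{H^kD}+G_k+\delta\cD_k^{1/2}.
\]
Then $\|(\mathcal A,\mathcal B,\mathcal C,j)\|_k\lesssim\mathfrak r$. Multiply the first equation of \eqref{pert} by $\eps$ and take moments. In $H^{k-1}_x$, the moments of $\frac1\eps Lg$, $v\cdot\nabla_xg$, $\K\cdot Zf$ and $\Gamma(f,f)$ are $O(\mathfrak r)$. With errors in that space,
\begin{align*}
&\eps\partial_t\rho+\dv\mathbf u=0,&&\partial_t\mathfrak n+\dv j=0,\\
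&\eps\partial_t\mathbf u+\nabla(\rho+\vartheta)=O(\mathfrak r),&&\eps\partial_t\vartheta+\tfrac23\dv\mathbf u=O(\mathfrak r),\\
&\eps\partial_t\mathcal A+\mathsf S\mathbf u=O(\mathfrak r),&&\eps\partial_t\mathcal B+5\nabla\vartheta=O(\mathfrak r),\\
&\eps\partial_t\mathcal C+\tfrac12\nabla\mathfrak n-E=O(\mathfrak r).
\end{align*}
Here $\mathsf S\mathbf u=\nabla\mathbf u+\nabla\mathbf u^T-\frac23(\dv\mathbf u)\mathrm{Id}$, and $\|\mathsf S\mathbf u\|^2\ge2\|\nabla\mathbf u\|^2$. By Gauss's law,
\[
\|\tfrac12\nabla\mathfrak n-E\|_{k-1}^2=\tfrac14\|\nabla\mathfrak n\|_{k-1}^2+\|\mathfrak n\|_{k-1}^2+\|E\|_{k-1}^2 .
\]
Define
\begin{align*}
I'&=\eps(\mathcal A,\mathsf S\mathbf u)_{k-1}+\eps(\mathcal B,\nabla\vartheta)_{k-1}+\eps(\mathcal C,\tfrac12\nabla\mathfrak n-E)_{k-1},\\
I''&=\eps(\mathbf u,\nabla\rho)_{k-1}-(E,\curl B)_{k-2}.
\end{align*}
Differentiate in time, and integrate by parts in $x$ when the time derivative falls on the second factor. Using also Maxwell's equations, we get
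\begin{align*}
\ddt I'+c\|(\nabla\mathbf u,\nabla\vartheta,\nabla\mathfrak n,E)\|_{k-1}^2&\lesssim\mathfrak r^2+\mathfrak r\big(\|\nabla\rho\|_{k-1}+\|B\|_{k-1}\big),\\
\ddt I''+c\big(\|\nabla\rho\|_{k-1}^2+\|\curl B\|_{k-2}^2\big)&\lesssim\|(\nabla\mathbf u,\nabla\vartheta,E)\|_{k-1}^2+\mathfrak r^2 .
\end{align*}
Since $B$ has zero divergence and zero mean, $\|B\|_{k-1}\sim\|\curl B\|_{k-2}$. By \eqref{cons}, the mean of $\P f$ is $O(\|(E,B)\|^2)=O(\mathfrak r)$, so Poincar\'e's inequality gives $\|\P f\|_k\lesssim\|\nabla_x\P f\|_{k-1}+\mathfrak r$. The lemma follows with $I_k=I'+\eta I''$ and $\eta$ small. \qed

\begin{thebibliography}{99}\small
\bibitem{AV} R. Alexandre and C. Villani, On the Landau approximation in plasma physics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf21} (2004), 61--95.
\bibitem{ASR} D. Ars\'enio and L. Saint-Raymond, \emph{From the Vlasov-Maxwell-Boltzmann system to incompressible viscous electro-magneto-hydrodynamics. Vol. 1}. EMS, Z\"urich, 2019.
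\bibitem{BP} D. Benedetto and M. Pulvirenti, The classical limit for the Uehling-Uhlenbeck operator. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} {\bf2} (2007), 907--920.
\bibitem{CDL} C. Cao, D. Deng and X. Li, The Vlasov-Maxwell-Boltzmann/Landau system with polynomial perturbation near Maxwellian. arXiv:2312.15510.
\bibitem{DLD} P. Degond and B. Lucquin-Desreux, The Fokker-Planck asymptotics of the Boltzmann collision operator in the Coulomb case. \emph{Math. Models Methods Appl. Sci.} {\bf2} (1992), 167--182.
\bibitem{Desv} L. Desvillettes, On asymptotics of the Boltzmann equation when the collisions become grazing. \emph{Transport Theory Statist. Phys.} {\bf21} (1992), 259--276.
\bibitem{Duan} R. Duan, Global smooth dynamics of a fully ionized plasma with long-range collisions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf31} (2014), 751--778.
\bibitem{DHYZ} R. Duan, L.-B. He, T. Yang and Y.-L. Zhou, Solutions to the non-cutoff Boltzmann equation in the grazing limit. arXiv:2105.13606.
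\bibitem{DLYZ17} R. Duan, Y. Lei, T. Yang and H. Zhao, The Vlasov-Maxwell-Boltzmann system near Maxwellians in the whole space with very soft potentials. \emph{Comm. Math. Phys.} {\bf351} (2017), 95--153.
\bibitem{DLYZ13} R. Duan, S. Liu, T. Yang and H. Zhao, Stability of the nonrelativistic Vlasov-Maxwell-Boltzmann system for angular non-cutoff potentials. \emph{Kinet. Relat. Models} {\bf6} (2013), 159--204.
\bibitem{DS} R. Duan and R. M. Strain, Optimal large-time behavior of the Vlasov-Maxwell-Boltzmann system in the whole space. \emph{Comm. Pure Appl. Math.} {\bf64} (2011), 1497--1546.
\bibitem{DYZ} R. Duan, T. Yang and H. Zhao, The Vlasov-Poisson-Boltzmann system for soft potentials. \emph{Math. Models Methods Appl. Sci.} {\bf23} (2013), 979--1028.
\bibitem{Godinho} D. Godinho, Asymptotic of grazing collisions for the spatially homogeneous Boltzmann equation for soft and Coulomb potentials. arXiv:1212.4971.
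\bibitem{Guo02} Y. Guo, The Landau equation in a periodic box. \emph{Comm. Math. Phys.} {\bf231} (2002), 391--434.
\bibitem{Guo03} Y. Guo, The Vlasov-Maxwell-Boltzmann system near Maxwellians. \emph{Invent. Math.} {\bf153} (2003), 593--630.
\bibitem{Guo12} Y. Guo, The Vlasov-Poisson-Landau system in a periodic box. \emph{J. Amer. Math. Soc.} {\bf25} (2012), 759--812.
\bibitem{HLP} L.-B. He, X. Lu and M. Pulvirenti, On semi-classical limit of spatially homogeneous quantum Boltzmann equation: weak convergence. arXiv:2010.01529.
\bibitem{HeYang} L.-B. He and X. Yang, Well-posedness and asymptotics of grazing collisions limit of Boltzmann equation with Coulomb interaction. \emph{SIAM J. Math. Anal.} {\bf46} (2014), 4104--4165.
\bibitem{HZ} L.-B. He and Y.-L. Zhou, Boltzmann equation with cutoff Rutherford scattering cross section near Maxwellian. arXiv:2009.07598.
\bibitem{JLei} N. Jiang and Y. Lei, The incompressible Navier-Stokes-Fourier-Maxwell system limits of the Vlasov-Maxwell-Boltzmann system for soft potentials: the noncutoff cases and cutoff cases. arXiv preprint, 2023.
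\bibitem{JLuo} N. Jiang and Y.-L. Luo, From Vlasov-Maxwell-Boltzmann system to two-fluid incompressible Navier-Stokes-Fourier-Maxwell system with Ohm's law: convergence for classical solutions. \emph{Ann. PDE} {\bf8} (2022), Paper No. 4.
\bibitem{Landau} L. D. Landau, Die kinetische Gleichung f\"ur den Fall Coulombscher Wechselwirkung. \emph{Phys. Z. Sowjetunion} {\bf10} (1936), 154--164.
\bibitem{LeiJ} Y. Lei and N. Jiang, From Vlasov-Maxwell-Landau system with Coulomb potential to two-fluid incompressible Navier-Stokes-Fourier-Maxwell system with Ohm's law. arXiv:2309.01052.
\bibitem{SG} R. M. Strain and Y. Guo, Almost exponential decay near Maxwellian. \emph{Comm. Partial Differential Equations} {\bf31} (2006), 417--429.
\bibitem{Villani} C. Villani, On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations. \emph{Arch. Rational Mech. Anal.} {\bf143} (1998), 273--307.
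\bibitem{Wang} Y. Wang, The two-species Vlasov-Maxwell-Landau system in $\R^3$. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf32} (2015), 1099--1123.
\bibitem{XZGW} Y. Xu, F. Zhou, W. Gong and W. Wu, Diffusive limit of the Vlasov-Maxwell-Boltzmann system without angular cutoff. arXiv:2405.10342.
\bibitem{YZ} T. Yang and Y.-L. Zhou, A new understanding of grazing limit. arXiv:2308.08375.
\end{thebibliography}

\end{document}
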